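\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{defi}{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Efficient estimation of a high-dimensional covariance matrix\\ with missing observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the local minimax risk, with its exact constant, for estimating a $p\times p$ Gaussian covariance matrix from $n$ vectors with entries missing completely at random. The result is non-asymptotic. It holds around every covariance matrix, singular or not, in every norm, and for every missingness mechanism. One polynomial-time estimator attains this risk in all norms at once, as soon as $n$ exceeds $p$ by logarithmic factors and a factor depending on the observation probabilities. For independent or positively dependent missingness, the risk is bounded through an explicit effective covariance matrix, which measures how far correlations compensate for missing entries. We also prove that no estimator has a comparable guarantee when $p\gg n$, even at bounded effective rank.
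\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent $N(0,\Sigma)$ vectors in $\R^p$. Let $S,S_1,\dots,S_n$ be i.i.d.\ random subsets of $\{1,\dots,p\}$, independent of the $X_i$. We observe the sets $S_i$ and the vectors $Y_i$ with components
\begin{equation}\label{model}
Y_i^{(j)}=\mathbf 1\{j\in S_i\}\,X_i^{(j)},\qquad 1\le i\le n,\quad 1\le j\le p,
\end{equation}
and we wish to estimate $\Sigma$. The law of $S$ is unknown. We ask only that $q=\min_{j,k}\P(j,k\in S)$ be positive, which is necessary for identifiability. In the \emph{Bernoulli model}, the indices belong to $S$ independently, each with probability $\delta$.

In many incomplete data sets the variables are strongly correlated, so a missing value is largely determined by the observed ones.
\begin{enumerate}
\item In climate records, neighboring stations report nearly the same signal, and groups of stations may fail together.
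\item In longitudinal studies, successive measurements are close, and a subject who drops out loses all later ones.
\item In gene expression and financial data, a few factors often explain most of the variance.
\end{enumerate}
The price of missingness should therefore depend on $\Sigma$. We ask what this price is at a given $\Sigma$, and whether a tractable procedure can pay no more without knowing $\Sigma$.

One line of work corrects the bias of $n^{-1}\sum_iY_iY_i^\top$ by reweighting its entries. In the Bernoulli model, Lounici \cite{Lou} obtained in this way the spectral norm rate
\begin{equation}\label{old}
\|\Sigma\|_\infty\sqrt{\frac{\mathbf r(\Sigma)}{\delta^2n}},\qquad \mathbf r(\Sigma)=\frac{\tr\Sigma}{\|\Sigma\|_\infty},
\end{equation}
up to a logarithm, together with a minimax lower bound. Abdalla \cite{Abd} removed the logarithm under a fourth moment condition, with an estimator that is not known to be computable in polynomial time. See \cite{CZ,KZ,PL,PWL} for refinements, structured matrices and other mechanisms, and \cite{VPHK} for data missing not at random. Optimality in these works refers to the worst matrix of a class, up to constants or logarithms. In particular, the lower bound behind (\ref{old}) uses nearly uncorrelated variables, for which nothing can be gained from the other entries.

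A second line of work uses the likelihood, through scoring \cite{And,HH} or the EM algorithm \cite{DLR,Sch}. For fixed $p$ and fixed nonsingular $\Sigma$, maximum likelihood is efficient as $n\to\infty$. Berrett \cite{Ber} established efficiency for real functionals in a nonparametric model, in fixed dimension and with a positive fraction of complete cases. Three obstacles arise in high dimension. The likelihood can be multimodal, already for $p=2$ \cite{HS}. There may be many more parameters than observed vectors, and no complete case. Finally, the Gaussian approximation behind the classical theory fails: even a Wishart matrix is close to Gaussian in total variation only if $n\gg p^3$ \cite{BDER,JL}.

Our procedure is built from one linear step. For a positive definite matrix $M$, let $A_S(M)$ be the inverse of the principal submatrix $M_{S\times S}$, padded with zeros to size $p\times p$. Write $A_i=A_{S_i}(M)$. Then $\E[A_iY_iY_i^\top A_i\mid S_i]=A_i\Sigma A_i$, whatever $M$ is. For a batch $\B\subset\{1,\dots,n\}$, we define $\tilde\Sigma(M,\B)$ as the symmetric solution of
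\begin{equation}\label{step}
\sum_{i\in\B}A_i\tilde\Sigma A_i=\sum_{i\in\B}A_iY_iY_i^\top A_i .
\end{equation}
This is the classical scoring step \cite{And,HH}, or Rao's MINQUE \cite{Rao}. We run it along a decreasing sequence of matrices $M$ that stay \emph{above} $\Sigma$ in the semidefinite order. The margin is adapted, direction by direction, to the available information. The scheme is reminiscent of the recursive preconditioning of \cite{KLSU}. We prove that its risk is at most $1+o(1)$ times that of a Gaussian matrix with the Cram\'er--Rao covariance, evaluated slightly above $\Sigma$. We also prove that no estimator does better on a small neighborhood of $\Sigma$.

Section \ref{tools} sets up the notation. Section \ref{oracle} contains the estimator, its oracle inequality and explicit bounds on the oracle risk. The lower bounds are in Section \ref{lower} and the proofs in Section \ref{proofs}.

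To our knowledge, these are the first finite-sample bounds for this problem that match locally at every $\Sigma$, and the first with sharp constants in high dimension. They require Gaussian data and, in the Bernoulli model, $n\gg p/\delta^2$ up to logarithms. They therefore do not replace the dimension-free bounds of \cite{Abd,Lou} when $p>n$ or when the tails are heavy. Theorem \ref{th3} shows that some restriction on $p$ is unavoidable.

\section{Tools and definitions}\label{tools}

We write $|x|_2$ for the Euclidean norm and $\HH$ for the space of symmetric $p\times p$ matrices, with inner product $\langle A,B\rangle=\tr(AB)$. The Frobenius and spectral norms are $\|\cdot\|_2$ and $\|\cdot\|_\infty$, and $\|\cdot\|$ denotes an \emph{arbitrary} norm on $\HH$. The semidefinite order $\preceq$ is used both for matrices and for operators on $\HH$. For the latter, $\Id$ and $\Tr$ are the identity and the trace.

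For $M\succ0$, the matrix $M^{1/2}A_S(M)M^{1/2}$ is the orthogonal projection onto the span of the columns of $M^{1/2}$ indexed by $S$, and
\begin{equation}\label{var}
u^\top A_S(M)u=\max\{2u^\top y-y^\top My:\ y\text{ supported on }S\}.
\end{equation}
Thus $A_S(M)$ increases with $S$, decreases with $M$, and satisfies $0\preceq A_S(M)\preceq M^{-1}$. For $H\in\HH$, put
$$
\I_MH=\E\,[A_S(M)HA_S(M)],\qquad |H|_M^2=\langle H,\I_MH\rangle .
$$
The Fisher information of one observation at $\Sigma=M$ is $\I_M/2$. It is positive definite because $q>0$.

\begin{defi}
The Cram\'er--Rao matrix $G_M$ is the centered Gaussian element of $\HH$ with covariance operator $\frac2n\I_M^{-1}$.
\end{defi}

By Jensen's inequality, the expectation of a convex function of a centered Gaussian vector increases with its covariance. Also, $0\preceq A\preceq B$ implies $\tr(AHAH)\le\tr(BHBH)$. Hence
\begin{equation}\label{mono}
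0\prec M'\preceq sM\quad\Longrightarrow\quad |H|_M\le s|H|_{M'}\ \text{ and }\ \E\|G_{M'}\|\le s\,\E\|G_M\| .
\end{equation}
Let $W$ be the centered Gaussian element of $\HH$ with covariance $2\,\Id$. With complete data, $G_M$ has the law of $n^{-1/2}M^{1/2}WM^{1/2}$. The bound $\E\lambda_{\max}(W)\le2\sqrt p$ and Gaussian concentration \cite{DS} give
\begin{equation}\label{goe}
\E e^{u\|W\|_\infty}\le 2e^{2u\sqrt p+u^2},\qquad u\ge0 .
\end{equation}

The results take their most explicit form under the following condition.

\begin{assumption}[Positive dependence]\label{pos}
The set $S$ is a function of finitely many independent real random variables, and is nondecreasing for inclusion in each of them.
\end{assumption}

Examples are independent entries with unequal probabilities, independent failures of overlapping blocks, dropout at a random time, and observation rates that vary at random between individuals.

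\begin{defi}
The effective covariance of $M\succ0$ is $\Phi(M)=(\E A_S(M))^{-1}$. We denote by $\gamma(M)$ the largest $\gamma$ such that $\gamma\Phi(M)\preceq M$. An envelope is one of the following two maps:

(a) $\Psi(M)=\lambda_{\min}(\I_M)^{-1/2}I$, for an arbitrary law of $S$;

(b) $\Psi(M)=\Phi(M)$, under Assumption \ref{pos}.
\end{defi}

The number $1-\gamma(M)$ is the largest fraction of missing information \cite{DLR} for a Gaussian mean. Both envelopes are nondecreasing for $\preceq$, satisfy $\Psi(sM)=s\Psi(M)$, and obey
\begin{equation}\label{env}
\|\Psi(M)^{-1/2}H\Psi(M)^{-1/2}\|_2\le|H|_M,\qquad H\in\HH .
\end{equation}
This is immediate in case (a), and is Proposition \ref{eff}(i) below in case (b). Equivalently, the covariance of $\sqrt n\,G_M$ is at most that of $\Psi(M)^{1/2}W\Psi(M)^{1/2}$. Taking $H$ of rank one in (\ref{env}) shows that $\Psi(M)\succeq M$.

The empirical version $\hat\Psi(M,\B)$ is obtained by replacing the expectation over $S$ by the average over $S_i$, $i\in\B$. We will use Theorem 1.1 and Lemma 3.4 of \cite{Tro} in the following form.

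\begin{proposition}\label{tropp}
Let $T_1,\dots,T_m$ be i.i.d.\ positive semidefinite operators on a Euclidean space of dimension $d$. If $\E T_1=\Id$ and $T_1\preceq R\,\Id$, then for $0<\beta<1$,
$$
\P\Big(\Big\|\frac1m\sum_iT_i-\Id\Big\|_\infty>\beta\Big)\le2d\,e^{-m\beta^2/(3R)} .
$$
Without these two conditions, $\E e^{sT_1}\preceq e^a\,\Id$ implies $\E\Tr\exp(s\sum_iT_i)\le d\,e^{ma}$.
\end{proposition}

\section{Oracle inequalities}\label{oracle}

Fix an envelope $\Psi$, an accuracy $\eta\in(0,1/10]$ and a number $\ell\ge\max(1,\log n)$. Set
$$
K=\lceil40\ell\rceil,\qquad m=\Big\lfloor\frac{\eta^2n}{K+1}\Big\rfloor,\qquad b=9\sqrt{\frac{p+K}m},\qquad a_k=(8K-4k)b .
$$
Split the sample into batches $\B_0,\dots,\B_K$ of size $m$ and a last batch $\B_*$. Let $\rho_0=8p\sum_{i\in\B_0}|Y_i|_2^2$ and $M_0=\rho_0I$, and define
\begin{align}
M_{k+1}&=\tilde\Sigma(M_k,\B_{k+1})+a_k\hat\Psi(M_k,\B_{k+1}),\qquad 0\le k<K,\label{iter}\\
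\hat\Sigma&=\tilde\Sigma(M_K,\B_*).\label{est}
\end{align}
We return $\hat\Sigma=0$ instead if some step is undefined, or if the spectral norm of (\ref{est}) exceeds $\rho_0$. The computation amounts to $K+1$ linear systems in $p(p+1)/2$ unknowns and $K$ evaluations of $\hat\Psi$. It uses neither the law of $S$ nor the loss.

Let $C_0$ be a sufficiently large absolute constant, and put
\begin{equation}\label{eps}
\eps=\frac{C_0}{\eta^2}\sqrt{\frac{(p+\ell)\ell^3}n}.
\end{equation}
We call $M\succ0$ \emph{regular} if $\eps\Psi(M)\preceq M$ and the condition number of $M$ is at most $e^\ell$.

\begin{theorem}\label{th1}
For every $\Sigma\succeq0$ and every norm on $\HH$,
\begin{equation}\label{orac}
\E_\Sigma\|\hat\Sigma-\Sigma\|\le(1+10\eta)\,\inf\big\{\E\|G_M\|:\ M\succeq\Sigma,\ M\text{ regular}\big\}.
\end{equation}
\end{theorem}

The next proposition evaluates the right-hand side.

\begin{proposition}\label{eff}
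Let Assumption \ref{pos} hold, let $M\succ0$, and write $\Phi=\Phi(M)$.

(i) Inequality (\ref{env}) holds with $\Psi(M)=\Phi$. Hence $\sqrt n\,\E\|G_M\|\le\E\|\Phi^{1/2}W\Phi^{1/2}\|$ for every norm, and
\begin{equation}\label{spec}
\sqrt n\,\E\|G_M\|_\infty\le2\sqrt{\|\Phi\|_\infty\tr\Phi}+3\|\Phi\|_\infty .
\end{equation}

(ii) If the events $\{j\in S\}$ are independent, then $G_M$ and $W$ can be coupled so that
$$
\E\big\|\sqrt n\,\Phi^{-1/2}G_M\Phi^{-1/2}-W\big\|_2^2\le\frac2{p\,\gamma(M)^2}\,\E\|W\|_2^2 .
$$

(iii) In the Bernoulli model, $\Phi\preceq M+(\delta^{-1}-1)\diag(M)$. If $\delta<1$, we also have $\Phi\preceq M+\lambda I$ for every $\lambda>0$ such that
\begin{equation}\label{lev}
\int_\lambda^\infty\max_j\big[M(M+sI)^{-1}\big]_{jj}\,\frac{ds}s\le\log\frac1{1-\delta}.
\end{equation}
\end{proposition}

\begin{enumerate}
\item If $\Sigma$ is regular, then $\hat\Sigma$ attains the Cram\'er--Rao risk $\E\|G_\Sigma\|$ up to the factor $1+10\eta$. For envelope (b), this holds when $\Sigma$ has condition number at most $e^\ell$ and
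$$
n\ge C_0^2\,\frac{(p+\ell)\ell^3}{\eta^4\,\gamma(\Sigma)^2}.
$$
Thus $n$ need only be nearly linear in $p$, although there are $p(p+1)/2$ parameters. The norm may depend on $\Sigma$, as the relative error $\|\Sigma^{-1/2}H\Sigma^{-1/2}\|_\infty$ does.

\item Let $\psi=\|\Psi(I)\|_\infty$. It equals $q^{-1/2}$ in case (a) and $1/\min_j\P(j\in S)$ in case (b), so $\psi\le1/\delta$ in the Bernoulli model. Suppose that $\eps\psi\le1/2$. For any $\Sigma\ne0$ and $\rho=2\eps\psi\|\Sigma\|_\infty$, monotonicity gives
\begin{equation}\label{ball}
\eps\Psi(\Sigma+\rho I)\preceq\eps\psi(\|\Sigma\|_\infty+\rho)I\preceq\rho I .
\end{equation}
The condition number of $\Sigma+\rho I$ is at most $1/\eps\le n$. So every $\Sigma\neq0$ has a regular majorant within distance $\rho$. Envelope (b) also allows the margin to be much smaller in some directions than in others.

\item In the Bernoulli model, parts (i) and (iii) say that missing entries cost no more than additive Gaussian noise with known covariance $(\delta^{-1}-1)\diag(M)$, or $\lambda I$. The first choice recovers the rate (\ref{old}). The second captures the benefit of correlations. Part (ii) says that the comparison with $\Phi$ is asymptotically exact, in the Frobenius norm weighted by $\Phi$, when $p\gamma(M)^2\to\infty$.

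\item Consider $\Sigma=L+\sigma^2I$ in the Bernoulli model, with $L\succeq0$ and $\sigma>0$. Let $\mu$ be the largest diagonal entry of the projection onto the range of $L$. The maximum in (\ref{lev}) is at most $\sigma^2/(\sigma^2+s)+\mu\|L\|_\infty/(\|L\|_\infty+s)$. Integrating from $\lambda=2\sigma^2/\delta$ gives
\begin{equation}\label{factor}
\mu\log\Big(1+\frac{\|L\|_\infty}{\sigma^2}\Big)\le\frac\delta2\quad\Longrightarrow\quad\Phi(\Sigma)\preceq L+\frac{3\sigma^2}\delta I,\qquad\gamma(\Sigma)\ge\frac\delta3 .
\end{equation}
Only the idiosyncratic variance is inflated. If also $p\sigma^2/\delta=o(\|L\|_\infty)$, then the square roots of $L$ and $L+3\sigma^2I/\delta$ differ by $o(\sqrt{\|L\|_\infty/p})$ in spectral norm. Therefore $\sqrt n\,\E\|G_\Sigma\|_\infty\sim\E\|L^{1/2}WL^{1/2}\|_\infty$, exactly as with complete data. The factor $1/\delta$ in (\ref{old}) disappears.
\end{enumerate}

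\section{Lower bounds}\label{lower}

Below, $\inf_{\bar\Sigma}$ runs over all estimators, including those that use the law of $S$, the norm and the parameter set.

\begin{theorem}\label{th2}
Let $M\succ0$ satisfy $\eps\Psi(M)\preceq M$. Then, for every norm on $\HH$,
$$
\inf_{\bar\Sigma}\ \sup_{M-\eps\Psi(M)\preceq\Sigma\preceq M}\E_\Sigma\|\bar\Sigma-\Sigma\|\ge(1-10\eta)\,\E\|G_M\| .
$$
\end{theorem}

Applying Theorems \ref{th1} and \ref{th2} with $M=\Sigma+D$ determines the local minimax risk.

\begin{corollary}\label{cor1}
Let $\Sigma\succeq0$. Let $D\succ0$ be such that $\eps\Psi(\Sigma+D)\preceq D$ and $\Sigma+D$ has condition number at most $e^\ell$. Put $\mathcal U=\{\Sigma'\succeq0:-D\preceq\Sigma'-\Sigma\preceq D\}$. Then, for every norm,
\begin{align*}
(1-10\eta)\E\|G_{\Sigma+D}\|&\le\inf_{\bar\Sigma}\sup_{\Sigma'\in\mathcal U}\E_{\Sigma'}\|\bar\Sigma-\Sigma'\|\\
&\le\sup_{\Sigma'\in\mathcal U}\E_{\Sigma'}\|\hat\Sigma-\Sigma'\|\le(1+10\eta)\E\|G_{\Sigma+D}\| .
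\end{align*}
\end{corollary}

By (\ref{ball}), when $\eps\psi\le1/2$ this applies to the spectral ball of radius $2\eps\psi\|\Sigma\|_\infty$ around every $\Sigma\ne0$. We also obtain the exact constant for the worst-case rate (\ref{old}).

\begin{corollary}\label{cor2}
In the Bernoulli model, let $r\le p$ be an integer. Suppose that $r\to\infty$ and $\delta^2n/((p+\log n)\log^3n)\to\infty$. Then
$$
\inf_{\bar\Sigma}\ \sup_{\|\Sigma\|_\infty\le1,\ \tr\Sigma\le r}\E_\Sigma\|\bar\Sigma-\Sigma\|_\infty=(2+o(1))\sqrt{\frac r{\delta^2n}} .
$$
\end{corollary}

In the Bernoulli model, the sample size $p/\delta^2$ in Theorem \ref{th2} is optimal up to logarithms. Indeed, $\{0\preceq\Sigma\preceq I\}$ has spectral diameter $1$, whereas $\E\|G_I\|_\infty$ is of order $\sqrt{p/(\delta^2n)}$ for $p\ge2$. One might still hope to replace $p$ by the effective rank in Theorem \ref{th1}, at least for the spectral norm. This is impossible, even at the cost of an absolute constant factor.

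\begin{theorem}\label{th3}
There are absolute constants $c,C>0$ with the following property. In the Bernoulli model, let $\delta\in(0,1)$, $n\ge n_0(\delta)$ and $p=\lceil n\log^2n\rceil$. Let $\mathcal V$ be the set of $\Sigma\succ0$ with condition number at most $n^2$ such that $\mathbf r(\Sigma)\le C$, $\gamma(\Sigma)\ge\delta/3$ and $\E\|G_\Sigma\|_\infty\le C/\sqrt n$. Then
$$
\inf_{\bar\Sigma}\sup_{\Sigma\in\mathcal V}\E_\Sigma\|\bar\Sigma-\Sigma\|_\infty\ge\frac c{\sqrt{\delta n}} .
$$
\end{theorem}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{th1}}

The proof uses two lemmas about a single batch, which are stated and proved after it.

\begin{proof}
If $\Sigma=0$, then $\hat\Sigma=0$. Otherwise, fix a regular $M\succeq\Sigma$. Since $\Psi(M)\succeq M$, we have $\eps\le1$. For large $C_0$, (\ref{eps}) then yields
\begin{equation}\label{num}
m\ge\frac{\eta^2n}{2(K+1)},\qquad(8K+2)b\le\eta\eps,\qquad\max\Big(p,\ 2+8K+\frac3\eta\Big)\le n\le e^\ell .
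\end{equation}
We also have
\begin{equation}\label{id}
\eps\Psi(I)\preceq I,\qquad\P(j\in S)\ge\eps^2\quad\text{for all }j .
\end{equation}
In case (a), apply $\Psi$ to both sides of $\eps\Psi(M)\preceq M$ and use that $\Psi(M)$ is scalar. This gives $\eps q^{-1/2}\le1$. In case (b), the diagonal entries of $\eps M^{-1}\preceq\E A_S(M)$ give $\eps(M^{-1})_{jj}\le\P(j\in S)(M^{-1})_{jj}$. In both cases (\ref{id}) follows.

\emph{Initialization.} Let $j$ maximize $\Sigma_{jj}$. Each observation satisfies $(Y_i^{(j)})^2\ge\Sigma_{jj}/4$ with probability at least $\eps^2/2$, and $m\eps^2/2\ge mb^2/2\ge K$. Moreover, $\E\rho_0\le8e^{3\ell}\|M\|_\infty$. By Markov's inequality, with probability at least $1-2e^{-K}$,
\begin{equation}\label{init}
\rho_0\ge2\|\Sigma\|_\infty,\qquad M_0\preceq8e^{K+4\ell}M\preceq e^{2K-2}M .
\end{equation}
By (\ref{num}) and (\ref{id}), the following property then holds for $k=0$:
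\begin{equation}\label{inv}
M_k\succ0,\qquad\Sigma+(a_k+2b)\Psi(M_k)\preceq M_k .
\end{equation}

\emph{Induction.} Suppose that (\ref{inv}) holds for some $k<K$, and condition on $\B_0,\dots,\B_k$. Then $\Sigma\preceq M_k$ and $\Psi(M_k)\preceq\kappa M_k$, where
$$
\kappa=\frac1{4Kb},\qquad\kappa^2=\frac m{1296K^2(p+K)} .
$$
In particular, $24p\kappa^2K\le m/54$ and $3\kappa^2K\le m/(16K)^2$. Apply Lemma \ref{onestep} with $\beta=1/2$ and Lemma \ref{conc}(i) with $\beta=1/(16K)$, noting that $a_k/(8K)\le b$. With probability at least $1-8p^2e^{-K}$,
\begin{equation}\label{sand}
\Sigma+(a_k-2b)\Psi(M_k)\preceq M_{k+1}\preceq\Sigma+(a_k+2b)\Psi(M_k).
\end{equation}
Together with (\ref{inv}), this gives $0\prec M_{k+1}\preceq M_k$, so $\Psi(M_{k+1})\preceq\Psi(M_k)$. Since $a_k-2b=a_{k+1}+2b$, the left inequality in (\ref{sand}) proves (\ref{inv}) for $k+1$.

If $M_k\preceq sM$, the right inequality in (\ref{sand}) gives
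$$
M_{k+1}\preceq M+\eta\eps s\Psi(M)\preceq(1+\eta s)M .
$$
Starting from (\ref{init}) and using $\eta\le e^{-2}$, we obtain
\begin{equation}\label{MK}
M_K\preceq\Big(\frac1{1-\eta}+\eta\Big)M .
\end{equation}

\emph{The last batch.} Its size $n_*$ is at least $(1-\eta^2)n$, so $n_*\eta^2\ge m\ge24p\kappa^2K$. Lemma \ref{onestep} therefore applies to $M_K$ with $\beta=\eta$. Let $\Omega$ be the intersection of all the favorable events so far. By (\ref{num}),
$$
\P(\Omega^c)\le(2+8K+3/\eta)p^2e^{-K}\le e^{-37\ell}.
$$
On $\Omega$ we have $\pm(\tilde\Sigma(M_K,\B_*)-\Sigma)\preceq b\Psi(M_K)$. With (\ref{inv}), this gives $\pm\tilde\Sigma(M_K,\B_*)\preceq M_K\preceq\rho_0I$, so the output is not reset to $0$. Lemma \ref{onestep}, (\ref{MK}) and (\ref{mono}) yield
\begin{equation}\label{good}
\E\big[\|\hat\Sigma-\Sigma\|\mathbf 1_\Omega\big]\le\frac{1+4\eta}{\sqrt{1-\eta^2}}\Big(\frac1{1-\eta}+\eta\Big)\E\|G_M\|\le(1+9\eta)\E\|G_M\| .
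\end{equation}

\emph{The exceptional event.} The matrix $G_M$ is standard Gaussian for the Euclidean norm $\sqrt{n/2}\,|\cdot|_M$. Projecting it onto the line through $H$ and applying Jensen's inequality, we get
$$
\|H\|\le\frac{\sqrt{\pi n}}2\,|H|_M\,\E\|G_M\|\le e^{2\ell}\,\frac{\|H\|_\infty}{\|M\|_\infty}\,\E\|G_M\|,\qquad H\in\HH .
$$
Here we used $|H|_M\le\sqrt p\,\|H\|_\infty/\lambda_{\min}(M)$. We always have $\|\hat\Sigma-\Sigma\|_\infty\le\rho_0+\|M\|_\infty$, and $(\E\rho_0^2)^{1/2}\le8\sqrt3\,pm\tr\Sigma\le14e^{3\ell}\|M\|_\infty$. By the Cauchy--Schwarz inequality, $\Omega^c$ contributes at most $15e^{5\ell-18\ell}\E\|G_M\|\le\eta\E\|G_M\|$ to the risk. Adding this to (\ref{good}) proves (\ref{orac}).
\end{proof}

In both lemmas, $M\succ0$ is deterministic, $0\preceq\Sigma\preceq M$, $\Psi(M)\preceq\kappa M$ and $0<\beta\le1/2$. The batch $\B$ has an arbitrary size $N$, and sums run over $i\in\B$. We write $A_i=A_{S_i}(M)$ and
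$$
\hat\I H=\frac1N\sum_iA_iHA_i,\qquad\Lambda=\max_{|H|_M=1}\frac1N\sum_i|A_i^{1/2}HA_iX_i|_2^2 .
$$
Note that $A_iX_i=A_iY_i$.

\begin{lemma}\label{conc}
(i) If $N\beta^2\ge3\kappa^2K$, each of the relations
$$
(1-\beta)\I_M\preceq\hat\I\preceq(1+\beta)\I_M,\qquad(1-2\beta)\Psi(M)\preceq\hat\Psi(M,\B)\preceq(1+2\beta)\Psi(M)
$$
holds with probability at least $1-2p^2e^{-K}$.

(ii) If $N\beta^2\ge24p\kappa^2K$, then $\E(\Lambda-1-\beta)_+\le p^2e^{-K}$.
\end{lemma}

\begin{proof}
Put $Q_i(H)=A_i^{1/2}HA_i^{1/2}$. Then $\E\|Q_i(H)\|_2^2=|H|_M^2$ and, by (\ref{env}),
\begin{equation}\label{Q}
\|Q_i(H)\|_2\le\|M^{-1/2}HM^{-1/2}\|_2\le\kappa|H|_M .
\end{equation}
Proposition \ref{tropp} in the space $(\HH,|\cdot|_M)$, with $R=\kappa^2$, gives the first relation. In case (a), this implies the second. In case (b), we have $A_i\preceq\kappa\,\E A_i$ and $\kappa\le\kappa^2$, and we apply Proposition \ref{tropp} to the matrices $\Phi(M)^{1/2}A_i\Phi(M)^{1/2}$.

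For (ii), write $X_i=\Sigma^{1/2}z_i$ with $z_i$ standard Gaussian. The matrix $R_i=A_i^{1/2}\Sigma^{1/2}$ is a contraction because $\Sigma\preceq M$. Let $T_i$ be the operator on $(\HH,|\cdot|_M)$ with quadratic form $|Q_i(H)R_iz_i|_2^2$. Then $N\Lambda=\lambda_{\max}(\sum_iT_i)$. By (\ref{Q}), $T_i\preceq\kappa^2|z_i|_2^2\,\Id$, so for $s>0$,
$$
e^{sT_i}\preceq\Id+se^{s\kappa^2|z_i|_2^2}\,T_i .
$$
Take $s=\beta/(12p\kappa^2)$. Then
$$
\E\big[e^{s\kappa^2|z_i|_2^2}z_iz_i^\top\big]=(1-2s\kappa^2)^{-p/2-1}I\preceq(1-\beta/4)^{-1}I\preceq(1+\beta/2)I .
$$
Integrating first over $z_i$ and then over $S_i$ gives $\E e^{sT_i}\preceq e^{s(1+\beta/2)}\Id$. Since $sN\beta/2\ge K\ge1$, Proposition \ref{tropp} yields
$$
\E(\Lambda-1-\beta)_+\le\E e^{sN(\Lambda-1-\beta)}\le p^2e^{-sN\beta/2}\le p^2e^{-K}.\qedhere
$$
\end{proof}

\begin{lemma}\label{onestep}
Let $N\beta^2\ge24p\kappa^2K$. On an extension of the probability space, there is an event $\Omega$ with $\P(\Omega^c)\le3p^2e^{-K}/\beta$ on which $\tilde\Sigma=\tilde\Sigma(M,\B)$ is well defined and
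$$
\pm(\tilde\Sigma-\Sigma)\preceq9\sqrt{\frac{p+K}N}\,\Psi(M).
$$
Moreover, $\E[\|\tilde\Sigma-\Sigma\|\mathbf 1_\Omega]\le(1+4\beta)\sqrt{n/N}\,\E\|G_M\|$ for every norm.
\end{lemma}

\begin{proof}
We write the error as the endpoint of a martingale, and complete this martingale to a Gaussian vector as in \cite{EL}. Let $X_i=X_i(1)$, where $X_i(t)=\Sigma^{1/2}B_i(t)$ and the $B_i$ are independent Brownian motions. The sets $S_i$ are known at time $0$. Define the martingale
$$
\xi_t=\frac1N\sum_iA_i\big(X_i(t)X_i(t)^\top-t\Sigma\big)A_i .
$$
When $\hat\I$ is invertible, $\tilde\Sigma-\Sigma=\hat\I^{-1}\xi_1$. Let $\Lambda_t$ be the variable $\Lambda$ computed from the vectors $X_i(t)/\sqrt t$; it has the same law as $\Lambda$. By It\^o's formula and $A_i\Sigma A_i\preceq A_i$, the quadratic variation of $\langle H,\xi\rangle$ at time $u$ is
$$
\frac4{N^2}\sum_i\int_0^u|\Sigma^{1/2}A_iHA_iX_i(t)|_2^2\,dt\le\frac2N|H|_M^2\int_0^u2t\Lambda_t\,dt .
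$$
Let $\tau$ be the infimum of the times at which the last integral exceeds $1+2\beta$, with $\tau=1$ if there is none in $[0,1]$. Since $2t\,dt$ is a probability measure on $[0,1]$, the inequalities of Markov and Jensen give
$$
\P(\tau<1)\le\beta^{-1}\E(\Lambda-1-\beta)_+\le p^2e^{-K}/\beta .
$$

Set $\mathcal J=\hat\I^{-1}$ if $\hat\I\succeq(1-\beta)\I_M$, and $\mathcal J=0$ otherwise. The operator $\I_M^{1/2}\mathcal J\I_M^{1/2}$ has norm at most $(1-\beta)^{-1}$, so $\mathcal J\I_M\mathcal J\preceq(1-\beta)^{-2}\I_M^{-1}$. Hence $Z=\mathcal J\xi_\tau$ is the endpoint of a continuous martingale, started at $0$, whose quadratic variation operator $\mathcal Q$ satisfies
$$
\mathcal Q\preceq\frac{1+2\beta}{(1-\beta)^2}\,\frac2N\I_M^{-1}\preceq\mathcal C:=(1+4\beta)^2\frac2N\I_M^{-1}.
$$
Its complex exponential martingale is bounded, so $\E\exp(i\langle H,Z\rangle+\frac12\langle H,\mathcal QH\rangle)=1$ for all $H$. Thus, for an independent standard Gaussian $g$ in $\HH$, the sum $Z+(\mathcal C-\mathcal Q)^{1/2}g$ has law $N(0,\mathcal C)$. By Jensen's inequality,
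\begin{equation}\label{cx}
\E f(Z)\le\E f\big((1+4\beta)\sqrt{n/N}\,G_M\big)\quad\text{for all convex }f\ge0 .
\end{equation}
Let $F=\frac13\sqrt N\,\|\Psi(M)^{-1/2}Z\Psi(M)^{-1/2}\|_\infty$. By (\ref{cx}) and (\ref{env}), $\E e^{uF}\le\E e^{u\|W\|_\infty}$. Then (\ref{goe}) with $u=\sqrt K$ gives $\P(F>2\sqrt p+2\sqrt K)\le2e^{-K}$. Take
$$
\Omega=\big\{\tau=1,\ \hat\I\succeq(1-\beta)\I_M,\ F\le2\sqrt p+2\sqrt K\big\}.
$$
On $\Omega$ we have $\tilde\Sigma-\Sigma=Z$. The claims follow from Lemma \ref{conc}(i), the bound on $F$, and (\ref{cx}) with $f=\|\cdot\|$.
\end{proof}

\subsection{Proof of Proposition \ref{eff}}

Part (i) is a matrix form of Harris's correlation inequality \cite{Har}; see \cite{Sah} for related extensions. The convexity step in part (iii) is borrowed from the analysis of randomly pivoted Cholesky factorization \cite{CETW}.

\begin{proof}
(i) Let $U_1,U_2,\dots$ be the variables in Assumption \ref{pos}, and let $U_k'$ be an independent copy of $U_k$. Put $F_k(U_1,\dots,U_k)=\E[A_S(M)\mid U_1,\dots,U_k]$ and
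$$
\Delta_k=F_k(U_1,\dots,U_{k-1},U_k)-F_k(U_1,\dots,U_{k-1},U_k').
$$
Orthogonality of martingale increments gives
$$
|H|_M^2-\tr(\Phi^{-1}H\Phi^{-1}H)=\frac12\sum_k\E\tr(\Delta_kH\Delta_kH).
$$
Since $A_S(M)$ increases with $S$, the function $F_k$ is nondecreasing in its last argument. So each $\Delta_k$ is either positive or negative semidefinite, and every trace on the right is nonnegative. This proves (\ref{env}).

For (\ref{spec}), let $x,y$ lie in the image of the unit sphere under $\Phi^{1/2}$. Then
$$
\E(x^\top Wx-y^\top Wy)^2=|x-y|_2^2\,|x+y|_2^2+(|x|_2^2-|y|_2^2)^2 .
$$
These increments are dominated by those of $2\|\Phi\|_\infty^{1/2}g^\top x+g_0|x|_2^2$, where $(g,g_0)$ is standard Gaussian. The Sudakov--Fernique inequality gives
$$
\E\lambda_{\max}(\pm\Phi^{1/2}W\Phi^{1/2})\le2\sqrt{\|\Phi\|_\infty\tr\Phi}+\|\Phi\|_\infty .
$$
By the Gaussian Poincar\'e inequality, both variables have variance at most $2\|\Phi\|_\infty^2$. Taking their maximum therefore adds at most $\sqrt2\|\Phi\|_\infty$ to the mean.

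(ii) Let $\gamma=\gamma(M)$ and $A=\Phi^{1/2}A_S(M)\Phi^{1/2}$. Then $\E A=I$ and $0\preceq A\preceq I/\gamma$. By (i), the operator $\mathcal KH=\E[AHA]$ satisfies $\mathcal K\succeq\Id$. The matrix $\sqrt n\,\Phi^{-1/2}G_M\Phi^{-1/2}$ has covariance $2\mathcal K^{-1}$. We obtain $W$ from it by adding an independent Gaussian matrix whose expected squared Frobenius norm is
$$
2\Tr(\Id-\mathcal K^{-1})\le2\Tr(\mathcal K-\Id)=\mathrm{Var}(\tr A)+\E\tr A^2-p .
$$
Adding one index to $S$ changes $A$ by a positive semidefinite matrix of rank at most one and norm at most $1/\gamma$. The Efron--Stein inequality gives $\mathrm{Var}(\tr A)\le p/(4\gamma^2)$. Since $\E\tr A^2\le p/\gamma$ and $\E\|W\|_2^2\ge p^2$, the claim follows.

(iii) Put $\mathcal L(M)=M+(\delta^{-1}-1)\diag(M)$. In (\ref{var}), take $y^{(j)}=\delta^{-1}\mathbf 1\{j\in S\}x^{(j)}$ and integrate. This gives $u^\top\Phi^{-1}u\ge2u^\top x-x^\top\mathcal L(M)x$. Maximizing over $x$ proves $\Phi\preceq\mathcal L(M)$.

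For the second bound, start from the empty set and insert each index at an independent exponential time of rate one. At time $t_*=-\log(1-\delta)$ the set has the law of $S$. Let $v_j$ be the columns of $M^{1/2}$, and let $R_t$ be the projection onto the orthogonal complement of those inserted by time $t$. Its mean $\bar R_t$ is positive definite, since the set is empty with positive probability. Inserting $j$ subtracts $R_tv_jv_j^\top R_t/(v_j^\top R_tv_j)$ from $R_t$, with $0/0=0$. By the Cauchy--Schwarz inequality,
$$
-\frac d{dt}\bar R_t=\sum_j\E\frac{R_tv_jv_j^\top R_t}{v_j^\top R_tv_j}\succeq\sum_j\frac{\bar R_tv_jv_j^\top\bar R_t}{v_j^\top\bar R_tv_j}\succeq w'(t)\,\bar R_tM\bar R_t ,
$$
where $w$ is defined by $w(0)=0$ and $1/w'(t)=\max_jv_j^\top\bar R_tv_j$. Thus $\frac d{dt}\bar R_t^{-1}\succeq w'(t)M$, and so
\begin{equation}\label{res}
\bar R_t\preceq(I+w(t)M)^{-1}.
\end{equation}
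It follows that $w'(t)\max_j[M(I+w(t)M)^{-1}]_{jj}\ge1$. Integrate over $[0,t_*]$ and substitute $s=1/w$. We find that the integral in (\ref{lev}), taken from $1/w(t_*)$, is at least $t_*$. Hence $1/w(t_*)\le\lambda$, and (\ref{res}) gives
$$
M^{1/2}\Phi^{-1}M^{1/2}=I-\bar R_{t_*}\succeq M(M+\lambda I)^{-1}.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

The van Trees inequality \cite{GL} handles quadratic losses. To reach all norms, we apply its argument at every time along Eldan's stochastic localization \cite{Eld} of the posterior, in the filtering form of \cite{EM}.

\begin{proof}
Write $\Psi=\Psi(M)$. As before, $\eps\le1$ and (\ref{num}) holds. Throughout the proof, $\HH$ carries the Euclidean norm $|H|=\sqrt{n/2}\,|H|_M$, with inner product $(\cdot,\cdot)$. Then $G_M$ is standard Gaussian.

\emph{The prior.} For $\theta\in\HH$, define
$$
\Sigma_\theta=M-\eta\eps\Psi+\theta,\qquad\nu(\theta)=\frac{\|\Psi^{-1/2}\theta\Psi^{-1/2}\|_\infty}{\eta\eps},\qquad\chi=\min\{1,(2-2\nu)_+\}.
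$$
Give $\theta$ the density proportional to $\chi(\theta)^2e^{-\eta|\theta|^2/2}$. On its support, $\Sigma_\theta$ lies in the parameter set of the theorem, and
\begin{equation}\label{supp}
(1-2\eta)M\preceq\Sigma_\theta\preceq M,\qquad\Psi(\Sigma_\theta)\preceq(2/\eps)\Sigma_\theta .
\end{equation}
By (\ref{env}) and (\ref{eps}), $\nu(H)\le\sqrt{2/n}\,|H|/(\eta\eps)\le|H|/2$, so $|\nabla\chi|\le1$ almost everywhere. Also $\sqrt n\,\eta^{3/2}\eps/2\ge2\sqrt p+2\sqrt K$. Hence (\ref{env}) and (\ref{goe}) give $\P(\nu(G_M/\sqrt\eta)\ge1/2)\le2e^{-K}$. Since $\chi=1$ where $\nu<1/2$, the vector $\varphi=-2\nabla\chi/\chi$ satisfies
\begin{equation}\label{phi}
\E|\varphi(\theta)|^2\le16e^{-K}.
\end{equation}

\emph{The observed information.} Let $U(\theta)$ be the negative log-likelihood of the data under $\Sigma_\theta$. With $A_i=A_{S_i}(\Sigma_\theta)$, its second derivative in the direction $H$ is
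$$
\partial_H^2U(\theta)=\sum_{i=1}^n|A_i^{1/2}HA_iY_i|_2^2-\frac12\sum_{i=1}^n\tr(A_iHA_iH).
$$
Conditionally on $\theta$, apply Lemma \ref{conc} to the whole sample, with $\Sigma_\theta$ in place of both $M$ and $\Sigma$, and with $\kappa=2/\eps$, $\beta=\eta$. Its hypothesis $n\eta^2\eps^2\ge96pK$ holds by (\ref{eps}). With the corresponding $\Lambda$ and $\hat\I$, put
$$
\zeta=2(\Lambda-1-\eta)_++\mathbf 1\{\hat\I\not\succeq(1-\eta)\I_{\Sigma_\theta}\}+|\varphi(\theta)|^2 .
$$
By the lemma and (\ref{phi}), $\E\zeta\le20p^2e^{-K}\le\eta^3$. By (\ref{supp}) and (\ref{mono}),
\begin{equation}\label{hess}
\partial_H^2U(\theta)\le(1+3\eta+\zeta)\frac n2|H|_{\Sigma_\theta}^2\le\frac{1+3\eta+\zeta}{(1-2\eta)^2}|H|^2,\qquad H\in\HH .
\end{equation}

\emph{The posterior covariance.} Let $Z_t=t\theta+B_t$, where $B$ is an independent Brownian motion in $\HH$. Let $\E_t$ denote conditional expectation given the data and $(Z_s)_{s\le t}$. The conditional density of $\theta$ is proportional to $\chi^2e^{-U_t}$, where
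$$
U_t(\theta)=U(\theta)+\tfrac12(\eta+t)|\theta|^2-(Z_t,\theta).
$$
Denote its mean and covariance by $\bar\theta_t$ and $\Gamma_t$. The filtering equation (see \cite{EM}) states that $d\bar\theta_t=\Gamma_t\,d\tilde B_t$, where $\tilde B_t=Z_t-\int_0^t\bar\theta_s\,ds$ is a Brownian motion for this filtration. Let $\tau=\inf\{t:\E_t\zeta>\eta^2\}$. By Doob's inequality, $\P(\tau<\infty)\le\eta$.

Fix $t<\tau$ and $|H|=1$. Set $h=\partial_HU_t+(\varphi,H)$ and $J=\E_th^2$. The conditional density is Lipschitz with compact support, so integration by parts gives $\E_t[hf]=\E_t[\partial_Hf]$ for smooth $f$. Take $f=\partial_HU_t$ and use (\ref{hess}). With $\omega=(1+5\eta)/(1-2\eta)^2$, we get
$$
J=\E_t\partial_H^2U_t+\E_t[h(\varphi,H)]\le t+\omega+\eta\sqrt J .
$$
Thus $\sqrt J\le\sqrt{t+\omega}+\eta\le(1+\eta)\sqrt{t+\omega}$. Next take $f=(\theta-\bar\theta_t,H)$. The Cauchy--Schwarz inequality gives $J\,(H,\Gamma_tH)\ge1$. So every eigenvalue of $\Gamma_t$ is at least $(1+\eta)^{-2}(t+\omega)^{-1}$. Putting $v(t)=(1+\eta)^{-4}(t+\omega)^{-1}$, we conclude that
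\begin{equation}\label{cov}
\Gamma_t^2+v'(t)\Id\succeq0,\qquad t<\tau .
\end{equation}

\emph{The Bayes risk.} Let $\hat\theta=\bar\Sigma-M+\eta\eps\Psi$, so that $\bar\Sigma-\Sigma_\theta=\hat\theta-\theta$. We may assume that $\hat\theta$ is integrable. The function $u(t,y)=\E\|y+\sqrt{v(t)}\,G_M\|$ is smooth, convex and Lipschitz in $y$, and solves $\partial_tu=\frac12v'(t)\Tr\nabla^2u$. By It\^o's formula, the drift of $u(t,\bar\theta_t-\hat\theta)$ is
$$
\tfrac12\Tr\big[\nabla^2u\,\big(\Gamma_t^2+v'(t)\Id\big)\big].
$$
It is nonnegative before $\tau$ by (\ref{cov}). The stochastic integral has a bounded integrand. Therefore, for every $T>0$,
\begin{align*}
\sqrt{v(0)}\,\E\|G_M\|&\le\E u(0,\bar\theta_0-\hat\theta)\le\E u(T\wedge\tau,\bar\theta_{T\wedge\tau}-\hat\theta)\\
&\le\E\|\theta-\hat\theta\|+\big(\sqrt{v(T)}+\eta\sqrt{v(0)}\big)\E\|G_M\| .
\end{align*}
The first inequality holds because $u(0,\cdot)$ is even and convex. The last one uses the triangle inequality and conditional Jensen. Letting $T\to\infty$, we obtain
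$$
\E\|\theta-\hat\theta\|\ge\frac{(1-\eta)(1-2\eta)}{(1+\eta)^2\sqrt{1+5\eta}}\,\E\|G_M\|\ge(1-10\eta)\E\|G_M\| .\qedhere
$$
\end{proof}

\subsection{Proof of Corollary \ref{cor2}}

Use envelope (b) and $\ell=\log n$, and let $\eta\to0$ so slowly that $\eps/\delta\to0$. On positive semidefinite matrices, the linear map $\mathcal L(M)=M+(\delta^{-1}-1)\diag(M)$ multiplies the trace by $1/\delta$ and the spectral norm by at most $1/\delta$. For $\Sigma$ in the class, put
$$
M=\sum_{k\ge0}(\eps\mathcal L)^k(\Sigma+I/p),\qquad\text{so that}\qquad M=\Sigma+I/p+\eps\mathcal L(M).
$$
Uniformly in $\Sigma$, we have $\|M\|_\infty\le1+o(1)$ and $\tr M\le(1+o(1))r$. By Proposition \ref{eff}(iii), $\Phi(M)\preceq\mathcal L(M)$. Also $M\succeq I/p$, so $M$ is eventually regular. Theorem \ref{th1} and (\ref{spec}) give the upper bound.

For the lower bound, let $M$ be diagonal, with $r-1$ entries equal to $1$ and the others equal to $1/p$. Then $\Phi(M)=M/\delta$, so Theorem \ref{th2} applies, and its parameter set lies in the class. The entries of $G_M$ on and above the diagonal are independent. In the leading block of size $r-1$, those off the diagonal have variance $1/(\delta^2n)$. Deleting the diagonal by Jensen's inequality and applying the semicircle law gives $\E\|G_M\|_\infty\ge(2-o(1))\sqrt{r/(\delta^2n)}$. \qed

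\subsection{Proof of Theorem \ref{th3}}

We use a noise component whose rank is small compared with $\delta p$ but larger than $n$. Its missing entries could be imputed if its range were known, but the range cannot be learned from the sample.

\begin{proof}
Fix $\delta$. We say that an event is likely if its probability tends to one as $n\to\infty$. Let $k=16n$, and let $V\in\R^p$ and $Z\in\R^{p\times k}$ have independent standard Gaussian entries. Put
$$
L=\frac{VV^\top}p+\frac{ZZ^\top}{pk},\qquad\Sigma=L+\frac\delta pI .
$$
By chi-square tail bounds and the standard bounds on singular values of Gaussian matrices \cite{DS}, it is likely that
\begin{equation}\label{likely}
\tfrac12\le\|L\|_\infty\le2,\qquad\tr L\le3,\qquad\|\Sigma-VV^\top/p\|_\infty\le1/n .
\end{equation}
It is also likely that every row of $[V,Z]$ has squared norm at most $2k$, and that the least squared singular value of $[V,Z]$ is at least $p/2$. Then the number $\mu$ in (\ref{factor}) is at most $4k/p\le64/\log^2n$, so (\ref{factor}) applies for large $n$. It gives $\gamma(\Sigma)\ge\delta/3$ and $\Phi(\Sigma)\preceq L+3I/p$. By (\ref{spec}) and (\ref{likely}), it is likely that $\Sigma\in\mathcal V$.

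Write $X_i=p^{-1/2}(f_iV+k^{-1/2}Zg_i+\sqrt\delta\,z_i)$ with independent standard Gaussian $f_i\in\R$, $g_i\in\R^k$ and $z_i\in\R^p$. Reveal all the $f_i,g_i,z_i$ to the statistician. Given these and the sets $S_i$, the coordinates $j$ form independent Gaussian linear models. In model $j$, we observe $f_iV^{(j)}$ plus noise for each $i$ with $j\in S_i$. The noise covariance is a principal submatrix of $(g_i^\top g_{i'}/k)_{i,i'\le n}$, and this matrix is likely to dominate $I/2$. By Bernstein's inequality and a union bound, it is therefore likely that all the posterior variances $w_j$ of the $V^{(j)}$ satisfy
$$
w_j\ge\Big(1+2\sum_{i:\,j\in S_i}f_i^2\Big)^{-1}\ge\frac1{4\delta n}.
$$

Let $V'$ be a conditionally independent draw from the posterior of $V$. Given the $f_i,g_i,z_i,S_i$, each of the vectors $V-V'$ and $V+V'$ has independent centered Gaussian coordinates. Their variances are $2w_j$ and $4-2w_j\ge2$, respectively. So it is likely that
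$$
\frac1p\|VV^\top-V'V'^\top\|_\infty\ge\frac{|V-V'|_2\,|V+V'|_2}{2p}\ge\frac1{4\sqrt{\delta n}} .
$$
For any estimator, $(\bar\Sigma,V)$ and $(\bar\Sigma,V')$ have the same law. Hence $\|\bar\Sigma-VV^\top/p\|_\infty\ge1/(8\sqrt{\delta n})$ with probability at least $1/2-o(1)$, uniformly in $\bar\Sigma$. By (\ref{likely}), for large $n$ the event
$$
\big\{\Sigma\in\mathcal V,\ \|\bar\Sigma-\Sigma\|_\infty\ge1/(9\sqrt{\delta n})\big\}
$$
has probability at least $1/3$. This proves the theorem with $c=1/27$.
\end{proof}

\end{document}
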